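\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\GP}{GP}

\begin{document}
\title{Generalized Paley graphs defined by norms have no large cliques or blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two elements of $\FF_Q$ are adjacent in the generalized Paley graph of index $d$ if their difference is a non-zero $d$-th power.
The clique number of this graph is expected to be polylogarithmic in $Q$ unless a subfield forms a large clique.
For $Q=q^n$ and $d=q-1$, linear algebra gives the bound $2^n+1$, which is essentially tight in characteristic two.
We show that the clique number is $O(n^2)$ in all but $\exp(O(n^3\log n))$ characteristics.
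In particular, the expected bound holds for an infinite family with $d=\exp((\log Q)^{3/4+o(1)})$.
We also show that, in all but finitely many characteristics, there are no $Cn$ disjoint sets of size $Cn^3$ such that the differences between any two of them lie in a single coset of the $d$-th powers.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Paley graphs and Paley tournaments are the standard explicit examples of quasirandom structures, see~\cite{ChuGW89,GraS71}.
They belong to the following family.
Let $Q$ be a prime power, $d$ a divisor of $Q-1$, and $H$ the subgroup of index $d$ in $\FF_Q^*$.
The \emph{generalized Paley graph} $\GP(Q,d)$ has vertex set $\FF_Q$ and an edge from $x$ to $y$ whenever $x-y\in H$.
We write $\omega(Q,d)$ for the maximum length of a sequence $x_1,x_2,\ldots$ with $x_i-x_j\in H$ for all $i<j$.
This is the clique number if $-1\in H$, and the maximum order of a transitive subtournament otherwise.

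A classical argument gives $\omega(Q,d)=O(\sqrt Q)$ for $d\ge2$; the constant was improved for prime $Q$ by Hanson and Petridis~\cite{HanP21}.
In the other direction, character sums yield cliques of order $\log Q/\log d$, see Cohen~\cite{Coh88}.
It is a long-standing open problem to show that $\omega(Q,d)$ is polylogarithmic in $Q$ unless a subfield forms a large clique.
The related Paley Graph Conjecture asserts that the edges between any two large sets are evenly distributed.

We are interested in the case when $Q=q^n$ and $q-1=de$, so that $H$ consists of the elements whose norm to $\FF_q$ is an $e$-th root of unity.
Here algebraic methods pass the square root barrier.
The theorem of Koll\'ar, R\'onyai and Szab\'o~\cite{KolRS96} on norm graphs gives $\omega(q^n,d)\le e^nn!+n$, and a rank argument in the style of~\cite{BloM95} gives $(e+1)^n+1$.
We know of no earlier bound that is subexponential in $n$.
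The two bounds are polylogarithmic in $Q$ only when $d\ge Q^{\Omega(1/\log\log Q)}$.
Our first result gives a quadratic bound that does not depend on $e$.

\begin{theorem}
\label{thm:clique}
There is a constant $C$ such that the following holds for all $n\ge2$ and $e\ge1$, and all but at most $(en)^{Cn^3}$ primes $p$.
If $q$ is a power of $p$ and $q-1=de$, then $\omega(q^n,d)\le Cn^2$.
\end{theorem}

Some primes must be excluded (Proposition~\ref{prop:rank}), and the lower bound above shows that $n^2$ cannot be replaced by $o(n)$.

\begin{corollary}
\label{cor:main}
\textup{(i)} There are infinitely many pairs $(Q,d)$ with $d=\exp((\log Q)^{3/4+o(1)})$ and $\omega(Q,d)\le\sqrt{\log Q}$.

\textup{(ii)} There are constants $c,C>0$ such that, for every $n\ge2$ and almost every prime $p$, we have $\omega(p^n,d)\le Cn^2$ for all divisors $d\ge p^{1-c/n^3}$ of $p-1$.
\end{corollary}

Our second result concerns edges between sets, with no assumption on the edges inside them.
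An \emph{$(r,s)$-blow-up} in $\GP(Q,d)$ consists of disjoint $s$-element sets $X_1,\ldots,X_r$ such that, for all $i<j$, the set $X_i-X_j$ lies in a single coset of $H$.
The coset may depend on $i$ and $j$.

\begin{theorem}
\label{thm:blowup}
There is an integer $C$ such that the following holds for all $n\ge2$ and $e\ge1$, and all but at most $(en)^{Cn^5}$ primes $p$.
If $q$ is a power of $p$ and $q-1=de$, then $\GP(q^n,d)$ has no $(Cn,Cn^3)$-blow-up.
\end{theorem}

Our method does not reach bounded $d$, and so the problem for the classical Paley graphs remains open.
It also does not reach blow-ups with two parts.

The proofs combine positivity of the logarithmic energy with the product formula, as is standard in arithmetic potential theory~\cite{BakR10,FavR06}.
Theorem~\ref{thm:clique} is an analogue of Deza's quadratic bound on equidistant codes~\cite{Dez73}.
To the best of our recollection, related kernels on trees also appear in work from 2026 on pinned distances and on the Erd\H os--Tur\'an problem on prime factors of sums; we use no result of that work.
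Passing from characteristic zero to almost all primes by an effective Nullstellensatz is also a known technique, see~\cite{ChaKSZ14}.

The paper is organized as follows.
In Section~\ref{sec:prelim}, we recall the results that we need and express the logarithmic distance by a weighted set system.
In Section~\ref{sec:general}, we prove two inequalities for a single absolute value.
We apply them to number fields and then to finite fields in Section~\ref{sec:fields}.

\section{Preliminaries}
\label{sec:prelim}

In this section, we fix notation and collect our tools.
We write $[n]$ for $\{1,\ldots,n\}$, and $N(x)=x\cdot x^q\cdots x^{q^{n-1}}$ for the norm from $\FF_{q^n}$ to $\FF_q$.
If $q-1=de$, then $H=\{x:N(x)^e=1\}$, and two non-zero elements lie in the same coset of $H$ if and only if they have the same value of $N^e$.
We first record the exponential bound and the examples that make exceptional primes necessary.

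\begin{proposition}
\label{prop:rank}
If $q-1=de$, then $\omega(q^n,d)\le(e+1)^n+1$.
If $q=p^a$, $\gcd(a,n)=1$ and $p-1$ divides $n$, then $\omega(q^n,q-1)\ge p^{n/(p-1)}$.
\end{proposition}

\begin{proof}
For a sequence as in the definition of $\omega$, the matrix with entries $1-N(x_i-x_j)^e$ is triangular with unit diagonal.
Expanding the product $N(x-y)^e=\prod_k(x^{q^k}-y^{q^k})^e$ shows that its rank is at most $(e+1)^n+1$.
In the second statement, $N$ restricts to the norm from $\FF_{p^n}$ to $\FF_p$.
Hence, the norm of each non-zero element of $\FF_{p^{n/(p-1)}}$ is a $(p-1)$-th power in $\FF_p^*$, and so it equals one.
\end{proof}

We use three known results.
The first is the \emph{product formula}: the absolute values $|\cdot|_v$ of a number field $F$ that extend the usual and the $p$-adic ones have positive weights $n_v$ such that $\sum_vn_v\log|a|_v=0$ for every $a\in F^*$, and only finitely many terms are non-zero.

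The second is \emph{M\"obius centering}, see~\cite{Spr05}: every finite set of at least three points on the unit sphere in $\mathbb{R}^3$ can be mapped by a M\"obius transformation of the sphere to a set with sum zero.

The third is the \emph{arithmetic Nullstellensatz} of Krick, Pardo and Sombra~\cite[Theorem 1]{KriPS01}.
Suppose that $f_1,\ldots,f_\ell\in\ZZ[z_1,\ldots,z_m]$ have no common complex zero, have degrees at most $\Delta$, and have coefficients of absolute value at most $\exp(h)$.
Then the ideal that they generate in $\ZZ[z_1,\ldots,z_m]$ contains an integer $a\ne0$ with
\begin{equation}
\label{eq:null}
\log|a|\le4m(m+1)\Delta^m\bigl(h+\log\ell+(m+7)\Delta\log(m+1)\bigr).
\end{equation}

By a \emph{valued field} we mean either $\CC$ with the usual absolute value, or a field with a non-archimedean absolute value.
The next proposition lets us treat the two cases together.
Given Euclidean vectors $u(x)$, $x\in X$, we call a set $S\subseteq X$ \emph{aligned} if $\|\sum_{x\in S}u(x)\|\ge|S|/2$.

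\begin{proposition}
\label{prop:weights}
There is an integer $C_0\ge12$ with the following property.
Let $z_x$, $x\in X$, be $P\ge3$ distinct elements of a valued field $L$.
There are weights $\nu(S)\ge0$, $S\subseteq X$, and Euclidean vectors $u(x)$ with $\|u(x)\|\le2$ and $\sum_xu(x)=0$ such that the statements below hold.
Here $G(x,y)$ is the total weight of the sets containing $x$ and $y$, and $G^+(x,y)$ is the total weight of the aligned ones among them.
\begin{enumerate}
\item[\textup{(a)}] There is a real function $a$ with $G(x,y)=-\log|z_x-z_y|+a(x)+a(y)$ for all $x\ne y$.
\item[\textup{(b)}] $G(x,x')\ge\frac12\min\{G(x,y),G(x',y)\}$ for all distinct $x,x',y$.
\item[\textup{(c)}] If $J\subseteq X\setminus\{x\}$ is non-empty, then the sets that contain $x$ and meet $J$ have total weight at most $C_0\max_{y\in J}G(x,y)$.
\item[\textup{(d)}] If $\mathcal{P}$ is a set of at least $(1-1/C_0)P^2$ ordered pairs of distinct elements, then $\sum_{\mathcal{P}}G^+(x,y)\ge\frac1{C_0}\sum_{\mathcal{P}}G(x,y)$.
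\item[\textup{(e)}] If $L=\CC$, then $G$ is positive, and there is a map $\pi:X\to X$ without fixed points and with fibers of size at most $C_0$ such that $G(x,\pi(x))=\max_{y\ne x}G(x,y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $L$ is non-archimedean.
Let $t_0$ and $t_1$ be the minimum and the maximum of $-\log|z_x-z_y|$ over $x\ne y$.
For each $t$, the condition $|z_x-z_y|\le\exp(-t)$ defines an equivalence relation on $X$.
For $x\ne y$, the number $-\log|z_x-z_y|-t_0$ is the measure of the set of $t\in(t_0,t_1]$ for which $x$ and $y$ are equivalent.

For each $t\in(t_0,t_1]$, list the equivalence classes, and replace the class with more than $P/2$ elements, if there is one, by its complement.
Let $\nu(S)$ be the integral over $t$ of the number of occurrences of $S$ in this list.
Then (a) follows from the identity
\[1_{X\setminus S}(x)1_{X\setminus S}(y)=1_S(x)1_S(y)+1-1_S(x)-1_S(y).\]
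Any two classes, for any two values of $t$, are nested or disjoint.
Hence, any two sets of positive weight are nested, are disjoint, or cover $X$.
Since they have at most $P/2$ elements, they are disjoint in the last case too.
So the sets of positive weight containing a given element form a chain, which gives (b) and (c).

The maximal sets of positive weight, together with the remaining singletons, partition $X$ into sets of size at most $P/2$.
Assign orthonormal vectors to these sets, let $u'(x)$ be the vector of the set containing $x$, and put $u(x)=u'(x)-\frac1P\sum_yu'(y)$.
Then $\|u(x)\|\le2$ and $\langle u(x),u'(x)\rangle\ge1/2$.
As $u$ is constant on each set of positive weight, all these sets are aligned, and (d) holds.

Suppose now that $L=\CC$.
Project the points $z_x$ stereographically to the unit sphere and apply M\"obius centering.
We obtain unit vectors $u(x)$ with sum zero such that $\|u(x)-u(y)\|=|z_x-z_y|\rho_x\rho_y$ for some positive numbers $\rho_x$.

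View the unit ball as the hyperbolic space with base point $o$ at the origin.
A hyperbolic plane avoiding $o$ cuts off an open spherical cap of angular radius $\theta<\pi/2$ on the side opposite to $o$.
Under the isometry-invariant measure on planes, the center of the cap is uniform and its radius has density proportional to $\sin^{-3}\theta$, see~\cite{San76}.
By invariance and additivity, we may normalize this measure so that the planes separating any two points have measure equal to their distance.

Let $\xi$ and $\eta$ be the points at distance $T$ from $o$ in the directions $u(x)$ and $u(y)$, and let $\delta$ be their distance.
The planes separating $o$ from both $\xi$ and $\eta$ have measure $T-\delta/2$, and $\sinh(\delta/2)=\frac12\|u(x)-u(y)\|\sinh T$.
Letting $T\to\infty$, we see that the caps containing $u(x)$ and $u(y)$ have measure $\log(2/\|u(x)-u(y)\|)$.
Let $\nu(S)$ be the measure of the caps that contain exactly the points $u(x)$ with $x\in S$, and then increase $\nu(X)$ by two.
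For $x\ne y$, we get
\[G(x,y)=2+\log\frac{2}{\|u(x)-u(y)\|}\ge2,\]
which yields (a).
The triangle inequality gives $G(x,x')\ge\min\{G(x,y),G(x',y)\}-\log2$, which yields (b).

For (c), let $\varepsilon=\min_{y\in J}\|u(x)-u(y)\|$.
Every relevant cap has radius at least $\varepsilon/2$, and a random cap of radius $\theta$ contains $u(x)$ with probability at most $\theta^2/4$.
So the total weight is at most $2+O(\int_{\varepsilon/2}^{\pi/2}\theta^{-1}\,\mathrm{d}\theta)=O(2+\log(2/\varepsilon))$, as required.

For (d), note that every cap of radius at most $\pi/3$ gives an aligned set, and that the other caps have bounded total measure.
Hence, $G^+\ge G-M$ for an absolute constant $M$.
Partition the sphere into a bounded number $k$ of cells so small that $G\ge M+1$ within each cell.
At least $P^2/k$ ordered pairs, including the diagonal ones, lie in a common cell.
If $C_0\ge2k$, then at least $P^2/2k$ of them belong to $\mathcal{P}$.
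Thus $\sum_{\mathcal{P}}G^+\ge P^2/2k$, and so $\sum_{\mathcal{P}}G\le(1+2kM)\sum_{\mathcal{P}}G^+$.

For (e), choose $\pi(x)$ so that $u(\pi(x))$ is a nearest neighbor of $u(x)$.
If $\pi(x)=\pi(x')=y$ with $x\ne x'$, then the vectors $u(x)-u(y)$ and $u(x')-u(y)$ make an angle of at least $60^\circ$.
So the fibers of $\pi$ have bounded size.
\end{proof}

\section{General arguments}
\label{sec:general}

Let $L$ be a valued field.
A set $X\subseteq L^n$ is \emph{proper} if any two of its points differ in every coordinate.
For distinct points of a proper set, we define
\[\lambda(x,y)=\sum_{\sigma\in[n]}\log|x_\sigma-y_\sigma|.\]
This section is devoted to the following two statements, in which $C_1=4000C_0^3$.

\begin{proposition}
\label{prop:equilateral}
If $X\subseteq\CC^n$ is a finite proper set and $\lambda$ is constant on its pairs of distinct points, then $|X|\le C_1n^2$.
\end{proposition}

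\begin{proposition}
\label{prop:parts}
Let a proper set $X\subseteq L^n$ be partitioned into $r\ge C_1n$ parts $X_1,\ldots,X_r$, each of size $s\ge C_1n^3$.
Suppose that $\lambda$ is constant on $X_i\times X_j$ for all $i\ne j$.
Let $\lambda_{\rm in}$ be the average of $\lambda$ over pairs of distinct points from the same part, and $\lambda_{\rm out}$ its average over pairs from different parts.
Then $\lambda_{\rm in}\le\lambda_{\rm out}$, and the inequality is strict if $L=\CC$.
\end{proposition}

The two proofs share the following setup.
Let $X$ be a proper set of $P=rs$ points partitioned into $r\ge C_0$ parts of size $s\ge1$.
A pair of points or a subset of $X$ is \emph{crossing} if it meets at least two parts.
Apply Proposition~\ref{prop:weights} to each coordinate $\sigma$ to obtain $\nu_\sigma$, $u_\sigma$, $G_\sigma$ and $G_\sigma^+$, and put $K=\sum_\sigma G_\sigma$.
By (a), there is a function $\alpha$ such that
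\begin{equation}
\label{eq:K}
K(x,y)=-\lambda(x,y)+\alpha(x)+\alpha(y)\qquad\text{for all }x\ne y.
\end{equation}
Let $B\ge0$ be the average of $K$ over the crossing pairs.
If $L=\CC$, then $B>0$ by (e).

Set $\nu(S)=\sum_\sigma\nu_\sigma(S)$ if $S$ is crossing, and $\nu(S)=0$ otherwise.
Let $K^*(x,y)$ be the total $\nu$-weight of the sets containing $x$ and $y$, where $x=y$ is allowed.
Then $0\le K^*\le K$, and $K^*=K$ on crossing pairs.
For a vector-valued function $f$ on $X$, we define
\[E(f)=\frac1{P^2}\sum_{x,y\in X}K^*(x,y)\langle f(x),f(y)\rangle=\frac1{P^2}\sum_{S\subseteq X}\nu(S)\Bigl\|\sum_{x\in S}f(x)\Bigr\|^2.\]
Choose $\tau\in[n]$ such that the average of $G_\tau$ over the crossing pairs is at least $B/n$, and put $u=u_\tau$.
There are $(1-1/r)P^2$ ordered crossing pairs, and a set $S$ contains at most $|S|^2$ of them.
Keeping only the weights $\nu_\tau$ of the aligned crossing sets and using (d), we obtain
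\begin{equation}
\label{eq:lower}
E(u)\ge\frac1{4P^2}\sum_{(x,y)\text{ crossing}}G^+_\tau(x,y)\ge\frac{B}{8C_0n}.
\end{equation}
In both proofs, we compare \eqref{eq:lower} with an upper bound on $E(u)$.

\begin{proof}[Proof of Proposition~\ref{prop:equilateral}]
We may assume that $P=|X|\ge C_0$, and we take the parts to be singletons.
After adding a constant to $\alpha$, we have $K(x,y)=\alpha(x)+\alpha(y)$ for $x\ne y$.
Hence, $\sum_x\alpha(x)=PB/2$.
Since $K\ge0$, at most one value of $\alpha$ is negative, and its absolute value is at most each of the other values.
As $P\ge3$, it follows that $\sum_x|\alpha(x)|\le3PB/2$.

Let $\pi_\sigma$ be the map from (e) for the coordinate $\sigma$.
Using (c) and $G_\sigma\le K$, we get
\[\sum_xK^*(x,x)\le C_0\sum_\sigma\sum_xK(x,\pi_\sigma(x))\le C_0(1+C_0)n\sum_x|\alpha(x)|.\]
Since $\sum_xu(x)=0$, the sum of $(\alpha(x)+\alpha(y))\langle u(x),u(y)\rangle$ over all $x$ and $y$ vanishes.
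Therefore,
\[P^2E(u)=\sum_x\|u(x)\|^2\bigl(K^*(x,x)-2\alpha(x)\bigr)\le16C_0^2n\sum_x|\alpha(x)|\le24C_0^2nPB.\]
As $B>0$, the inequality \eqref{eq:lower} now yields $P\le192C_0^3n^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parts}]
Let $A\ge0$ be the average of $K$ over pairs of distinct points from the same part.
The parts have equal sizes, so \eqref{eq:K} gives $A-B=\lambda_{\rm out}-\lambda_{\rm in}$.
We will show that $A\le B$ implies $B=0$.
It then follows that $A\ge B$ always holds, and that $A>B$ if $L=\CC$.
So assume that $A\le B$.

We first bound the average $D$ of the diagonal values $K^*(x,x)$.
Fix $i\in[r]$.
By \eqref{eq:K} and the assumption on $\lambda$, there is a function $\beta$ with $K(x,y)=\alpha(x)+\beta(y)$ for all $x\in X_i$ and $y\notin X_i$.
Let $y_i$ maximize $\beta$ on $X\setminus X_i$, and let $t_i\ge0$ be the amount by which $\beta(y_i)$ exceeds the average of $\beta$ on this set.
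Writing $b(x)\ge0$ for the average of $K(x,y)$ over $y\notin X_i$, we have
\begin{equation}
\label{eq:max}
\max_{y\notin X_i}K(x,y)=K(x,y_i)=b(x)+t_i\qquad\text{for all }x\in X_i.
\end{equation}
Suppose that $t_i>0$.
By \eqref{eq:max}, we can choose numbers $0\le g_\sigma(x)\le G_\sigma(x,y_i)$ with $\sum_\sigma g_\sigma(x)=t_i$ for every $x\in X_i$.
For distinct $x,x'\in X_i$, property (b) gives
\[K(x,x')\ge\frac12\sum_\sigma\min\{g_\sigma(x),g_\sigma(x')\}\ge\frac1{2t_i}\sum_\sigma g_\sigma(x)g_\sigma(x').\]
By the Cauchy--Schwarz inequality and $s\ge2n$,
\[\sum_{x\ne x'}\sum_\sigma g_\sigma(x)g_\sigma(x')\ge\sum_\sigma\Bigl(\sum_xg_\sigma(x)\Bigr)^2-st_i^2\ge\frac{s^2t_i^2}{n}-st_i^2\ge\frac{s^2t_i^2}{2n}.\]
So the average of $K$ over pairs of distinct points of $X_i$ is at least $t_i/4n$, which also holds when $t_i=0$.
Hence, the average of the numbers $t_i$ is at most $4nA$.
By (c) and \eqref{eq:max}, we have $K^*(x,x)\le C_0n(b(x)+t_i)$ for $x\in X_i$, and so
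\begin{equation}
\label{eq:D}
D\le C_0n(B+4nA)\le5C_0n^2B.
\end{equation}

We next show that the weighted sets meet all parts in nearly the same proportion.
Put $p_i(S)=|S\cap X_i|/s$ and $p(S)=|S|/P=\frac1r\sum_ip_i(S)$, and let
\[R=\frac1r\sum_{i}\sum_S\nu(S)p_i(S)^2=\frac1{rs^2}\sum_i\sum_{x,y\in X_i}K^*(x,y).\]
Then $R\le A+D/s\le B+D/s$.
Moreover, $\sum_S\nu(S)p(S)^2=R/r+(1-1/r)B$.
It follows that
\[V:=\frac1r\sum_i\sum_S\nu(S)\bigl(p_i(S)-p(S)\bigr)^2=\Bigl(1-\frac1r\Bigr)(R-B)\le\frac Ds.\]

Write $u=\bar u+w$, where $\bar u$ is equal on each part $X_i$ to the average $\bar u_i$ of $u$ over $X_i$.
Since $\sum_i\bar u_i=0$ and $\|\bar u_i\|\le2$, the Cauchy--Schwarz inequality gives
\[E(\bar u)=\sum_S\nu(S)\Bigl\|\frac1r\sum_i\bigl(p_i(S)-p(S)\bigr)\bar u_i\Bigr\|^2\le4V.\]
The function $w$ has sum zero on each part.
For $i\ne j$, the restriction of $K^*(x,y)$ to $X_i\times X_j$ is a function of $x$ plus a function of $y$.
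Hence, the crossing pairs contribute nothing to $E(w)$.
As $\|w(x)\|\le4$ and $K^*\ge0$, we get $E(w)\le16R/r$.
Combining these estimates with \eqref{eq:lower} and \eqref{eq:D}, we conclude that
\[\frac{B}{8C_0n}\le E(u)\le2E(\bar u)+2E(w)\le\frac{40D}{s}+\frac{32B}{r}\le\Bigl(\frac{200C_0n^2}{s}+\frac{32}{r}\Bigr)B.\]
By the assumptions on $r$ and $s$, each of the two terms in the last parentheses is smaller than $1/(16C_0n)$.
Thus $B=0$.
\end{proof}

\section{Specific fields}
\label{sec:fields}

In this section, we exclude large cliques and blow-ups in characteristic zero and then transfer the conclusion to finite fields.
For points $x$ and $y$ with $n$ coordinates in any field, we write $\Pi(x,y)=\prod_\sigma(x_\sigma-y_\sigma)$.
Fix $n\ge2$ and $e\ge1$, and consider the following two configurations.
\begin{enumerate}
\item[(I)] A proper set of $P=C_1n^2+1$ points $x^1,\ldots,x^P$ with $\Pi(x^i,x^j)^e=1$ for all $i<j$.
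\item[(II)] A proper set of $P=C_1^2n^4$ points partitioned into $C_1n$ parts $X_i$ of size $C_1n^3$ such that $\Pi^e$ is constant on $X_i\times X_j$ for all $i<j$.
\end{enumerate}
Each configuration is described by a system of polynomial equations over $\ZZ$ in $m=Pn+1$ variables.
These are the coordinates of the points $x^1,\ldots,x^P$ and one further variable $z$, which expresses properness through the equation $z\prod_{i<j}\Pi(x^i,x^j)=1$.
The system has at most $P^4+1$ equations.
Their degrees are at most $\Delta=\max\{en,nP^2\}$, and their coefficients have absolute value at most $2^{\Delta+1}$.

\subsection{Number fields}

\begin{proposition}
\label{prop:zero}
Neither \textup{(I)} nor \textup{(II)} exists over $\CC$.
\end{proposition}

\begin{proof}
In (I), we have $\lambda=0$ on all pairs, which contradicts Proposition~\ref{prop:equilateral}.

Suppose that (II) exists over $\CC$.
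By Hilbert's Nullstellensatz, it also exists over some number field $F$.
For every absolute value $|\cdot|_v$ of $F$, the function $\lambda^v(x,y)=\log|\Pi(x,y)|_v$ is constant on $X_i\times X_j$ for all $i\ne j$.
If $v$ is archimedean, then it is induced by an embedding of $F$ into $\CC$.
So Proposition~\ref{prop:parts} gives $\lambda^v_{\rm in}\le\lambda^v_{\rm out}$ for every $v$, with strict inequality for archimedean $v$.
However, the product formula applied to each number $\Pi(x,y)$ shows that
\[\sum_vn_v\lambda^v_{\rm in}=0=\sum_vn_v\lambda^v_{\rm out},\]
a contradiction.
\end{proof}

\subsection{Finite fields}

\begin{proof}[Proof of Theorems~\ref{thm:clique} and~\ref{thm:blowup}]
Consider the system describing (I) or (II).
By Proposition~\ref{prop:zero}, the ideal that it generates over $\ZZ$ contains an integer $a\ne0$ satisfying \eqref{eq:null}.
Since $\Delta=(en)^{O(1)}$, we have $\log|a|\le(en)^{O(m)}$, where $m=O(n^3)$ for (I) and $m=O(n^5)$ for (II).
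We declare the prime divisors of $a$ exceptional; there are at most $\log_2|a|$ of them.
If $p$ is not exceptional, then the system has no solution in any field of characteristic $p$.

Let $q$ be a power of such a prime with $q-1=de$.
The map $\phi(x)=(x,x^q,\ldots,x^{q^{n-1}})$ sends $\FF_{q^n}$ onto a proper set and satisfies $\Pi(\phi(x),\phi(y))=N(x-y)$.
Hence, if $\omega(q^n,d)>C_1n^2$, then $\phi$ yields the configuration (I) over $\FF_{q^n}$.
Likewise, it maps any $(C_1n,C_1n^3)$-blow-up to the configuration (II).
Both theorems follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $C$ be the constant from Theorem~\ref{thm:clique}.
For (i), let $n$ be large and $x=n^{2Cn^3}$.
The interval $[x,2x]$ contains more than $\sqrt x$ primes, so it contains a prime $p$ that is not exceptional for $e=1$.
Put $Q=p^n$ and $d=p-1$.
Then $\log Q=\Theta(n^4\log n)$ and $\log d=\Theta(n^3\log n)$, while $\omega(Q,d)\le Cn^2=o(\sqrt{\log Q})$.

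For (ii), put $c=1/(2C+2)$ and fix $n$.
If $p\le x$ and $d\ge p^{1-c/n^3}$, then $e=(p-1)/d$ is at most $y=x^{c/n^3}$.
At most $y(yn)^{Cn^3}=O_n(\sqrt x)$ primes are exceptional for some $e\le y$, and this is a vanishing proportion of the primes up to $x$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BakR10}
M.~Baker and R.~Rumely: \emph{Potential Theory and Dynamics on the Berkovich Projective Line}, American Mathematical Society, 2010.

\bibitem{BloM95}
A.~Blokhuis and G.~E.~Moorhouse: \emph{Some $p$-ranks related to orthogonal spaces}, J. Algebraic Combin. \textbf{4} (1995), 295--316.

\bibitem{ChaKSZ14}
M.-C.~Chang, B.~Kerr, I.~E.~Shparlinski and U.~Zannier: \emph{Elements of large order on varieties over prime finite fields}, J. Th\'eor. Nombres Bordeaux \textbf{26} (2014), 579--593.

\bibitem{ChuGW89}
F.~R.~K.~Chung, R.~L.~Graham and R.~M.~Wilson: \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

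\bibitem{Coh88}
S.~D.~Cohen: \emph{Clique numbers of Paley graphs}, Quaestiones Math. \textbf{11} (1988), 225--231.

\bibitem{Dez73}
M.~Deza: \emph{Une propri\'et\'e extr\'emale des plans projectifs finis dans une classe de codes \'equidistants}, Discrete Math. \textbf{6} (1973), 343--352.

\bibitem{FavR06}
C.~Favre and J.~Rivera-Letelier: \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. \textbf{335} (2006), 311--361.

\bibitem{GraS71}
R.~L.~Graham and J.~H.~Spencer: \emph{A constructive solution to a tournament problem}, Canad. Math. Bull. \textbf{14} (1971), 45--48.

\bibitem{HanP21}
B.~Hanson and G.~Petridis: \emph{Refined estimates concerning sumsets contained in the roots of unity}, Proc. London Math. Soc. \textbf{122} (2021), 353--358.

\bibitem{KolRS96}
J.~Koll\'ar, L.~R\'onyai and T.~Szab\'o: \emph{Norm-graphs and bipartite Tur\'an numbers}, Combinatorica \textbf{16} (1996), 399--406.

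\bibitem{KriPS01}
T.~Krick, L.~M.~Pardo and M.~Sombra: \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. \textbf{109} (2001), 521--598.

\bibitem{San76}
L.~A.~Santal\'o: \emph{Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

\bibitem{Spr05}
B.~A.~Springborn: \emph{A unique representation of polyhedral types. Centering via M\"obius transformations}, Math. Z. \textbf{249} (2005), 513--517.

\end{thebibliography}

\end{document}
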